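\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The local H\"older exponent for unimodal entropy via tent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

The kneading theory of Milnor and Thurston \cite{MT} attaches to a unimodal map a number $\theta \in [0,1/2]$, its
\emph{kneading angle}, whose binary digits describe the critical orbit (definitions are in Section \ref{S:back}).
The angle determines the topological entropy of the map. This defines a function $h$ on the set $\mathcal{R}$
of all kneading angles, which one extends to $[0,1/2]$ by making it constant across each gap of $\mathcal{R}$.
It is classical \cite{MT}, \cite{Do} that:
\begin{enumerate}
\item $h : [0,1/2] \to [0,\log 2]$ is continuous and nondecreasing;
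\item $h(\theta) > 0$ exactly when $\theta$ exceeds the Feigenbaum angle $\theta_\star$.
\end{enumerate}

The purpose of this note is to give a short, elementary proof of the following theorem of Tiozzo, which had been predicted by
Isola and Politi \cite{IP}. We write $\alpha(h,\theta)$ for the local H\"older exponent, and call \emph{plateau}
a relatively open subinterval of $[0,1/2]$ on which $h$ is constant.

\begin{theorem}[\cite{Ti2}] \label{T:main}
Let $\theta \in \mathcal{R}$. If $\theta > \theta_\star$, then there is $C > 0$ such that
\begin{equation} \label{E:point}
|h(\theta) - h(\theta')| \leq C\, |\theta - \theta'|^{\frac{h(\theta)}{\log 2}} \qquad \textup{for all } \theta' \in [0,1/2],
\end{equation}
and $h$ is H\"older continuous near $\theta$ with every exponent less than $\frac{h(\theta)}{\log 2}$.
If $\theta$ belongs to no plateau, then
$$\alpha(h,\theta) = \frac{h(\theta)}{\log 2}.$$
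\end{theorem}

Inequality \eqref{E:point}, with one point fixed, is the sense in which $h$ is H\"older continuous at $\theta$ with the exact exponent
$\frac{h(\theta)}{\log 2}$, and it is the type of estimate proven in \cite[Section 3]{Ti2}. If both points are allowed to move, as in the definition
printed in \cite[Section 1]{Ti2}, then the exact exponent is not attained in general. Section \ref{S:attained} determines when it is.

Our argument gives more than Theorem \ref{T:main}: a single constant works on the whole parameter interval.

\begin{theorem} \label{T:uniform}
There is an absolute constant $C$ such that, for all $0 \leq \theta' < \theta \leq 1/2$,
$$h(\theta) - h(\theta') \leq C\, h(\theta)\, (\theta - \theta')^{\frac{h(\theta)}{\log 2}}.$$
\end{theorem}

The tent map of slope $s$ has entropy $\log s$. Since $h$ is monotone, an increment of $h$ can therefore be read off from the
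tent maps whose angles lie in the given interval, and no other map has to be examined.
The critical orbits of two tent maps move apart at rate $s^n$ for as long as their digits agree, and this gives the upper bound
for the increments. The tent maps of slope less than $s$ display at most $s^{n+o(n)}$ initial words of length $n$, and this gives the lower bound
by the pigeonhole principle. Apart from (1) and (2), the only result we quote is the Misiurewicz--Szlenk formula for the entropy.

The proof in \cite{Ti2} follows instead the smallest root of the kneading series. It shows that this root is simple,
using a result of Preston and the semiconjugacy to a tent map, and then applies Rouch\'e's theorem. For the lower bound, it approximates by primitive periodic angles
and constructs special sequences in $\mathcal{R}$ converging to them. None of these steps is needed here.
For the core entropy of complex polynomials, H\"older estimates were obtained by Hassler and Schleicher \cite{HS}, and
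Kewarth \cite{Ke} has recently computed the exponent for the unicritical families. His proof, in that more general setting,
also goes through the simplicity of the smallest root of a determinant.

Our two ingredients have well-known precedents. The exponential dependence of the critical orbit on the slope goes back to
Coven, Kan and Yorke \cite{CKY} and to Brucks and Misiurewicz \cite{BM}. Dobbs and Mihalache \cite[Lemma 2.1]{DM} extended it
by renormalization to slopes bounded away from $1$, and used it to find the H\"older exponent of the entropy at typical parameters of the quadratic family;
theirs is the method closest to ours. Lemma \ref{L:sep} is a finite-difference version of that estimate, uniform over all slopes, which we prove from scratch.
The lower bound rests on the standard principle that an $\eta$-H\"older map multiplies dimension by at most $1/\eta$. The count it requires
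is a finite form of the admissibility criterion of \cite{MT}, and corresponds to the easy inequality in the relation between entropy and dimension of \cite{Ti1}.

\subsection*{Relation to open dynamical systems}

Let $K(\theta)$ be the survivor set of the doubling map with hole $(\theta, 1-\theta)$. Its Hausdorff dimension is $h(\theta)/\log 2$
(see \cite{Do}, \cite{Ti2}), so both theorems are also statements about this dimension. We do not use this identity.
The hole $(0,t)$ is treated by power series in \cite{CT}, and general holes by perturbation of transfer operators in \cite{BR}.

\section{Background material} \label{S:back}

\subsection*{H\"older exponents}
We say that $h$ is \emph{$\eta$-H\"older} on an interval $U$ if, for some constant $C$, one has $|h(x) - h(y)| \leq C|x-y|^\eta$ for all $x, y \in U$.
The \emph{local H\"older exponent} $\alpha(h,\theta)$ is the supremum of those $\eta > 0$ for which $h$ is $\eta$-H\"older on some neighborhood of $\theta$ in $[0,1/2]$.
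It is $0$ if there is no such $\eta$.

\subsection*{Kneading theory}
A continuous map $f : [p,q] \to [p,q]$ with $f(p) = f(q) = p$ is \emph{unimodal} if it is strictly increasing to the left of some interior point $c$ and
strictly decreasing to its right. For $k \geq 1$, the \emph{digit} $d_k = d_k(f)$ is $0$ if $f^k$ is increasing immediately to the left of $c$,
and $1$ if it is decreasing there. The \emph{kneading angle} of $f$ is
$$\theta(f) := \sum_{k=1}^\infty d_k 2^{-k}.$$
Thus $d_1 = 0$, and
\begin{equation} \label{E:digits}
f^k(c) < c \ \Longrightarrow\ d_{k+1} = d_k, \qquad\qquad f^k(c) > c \ \Longrightarrow\ d_{k+1} \neq d_k.
\end{equation}
A \emph{dyadic interval of level $n$} is one of the form $[j2^{-n}, (j+1)2^{-n}]$. All numbers in its interior have the same first $n$ binary digits.

A \emph{lap} of $f^n$ is a maximal open interval on which $f^n$ is monotone, and $\ell(f^n)$ is the number of laps.

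\begin{theorem}[\cite{MS}] \label{T:MS}
The entropy of a unimodal map $f$ equals $\lim_{n \to \infty} \frac{1}{n} \log \ell(f^n)$. If $f$ is piecewise linear with slopes $\pm s$, where $s > 1$,
then its entropy equals $\log s$.
\end{theorem}

\subsection*{Tent maps}
For $1 < s \leq 2$ we use the normalization
$$T_s(x) := 1 + s - s|x|.$$
This map is unimodal on $[-\frac{s+1}{s-1}, \frac{s+1}{s-1}]$, with critical point $0$. By Theorem \ref{T:MS} we have $h(\theta(T_s)) = \log s$, so the monotonicity of $h$ gives
\begin{equation} \label{E:between}
h(\theta') < \log s < h(\theta) \quad \Longrightarrow \quad \theta' < \theta(T_s) < \theta.
\end{equation}
The points $c_k(s) := T_s^k(0)$ depend continuously on $s$, and the first few are
$$c_1(s) = 1+s, \qquad c_2(s) = 1 - s^2, \qquad c_3(s) = 1 + 2s - s^3.$$
Moreover $|c_k(s)| \leq 1+s$ for all $k$, because $T_s$ sends $[-1-s, 1+s]$ onto its subinterval $[1-s^2, 1+s]$.

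\section{Separation of critical orbits}

The next lemma says that two slopes are exponentially close if their critical orbits stay on the same side of $0$ for a long time.
It is stated so as to be invariant under period doubling.

\begin{lemma} \label{L:sep}
Let $1 < s \leq 2$ and $s^{9/10} \leq t < s$, and let $n \geq 1$. If $c_k(s)\, c_k(t) \geq 0$ for all $k < n$, then
$$1 - \frac{\log t}{\log s} \leq 1440\, s^{-n}.$$
\end{lemma}

\begin{proof}
Suppose first that $s > \sqrt{2}$. Then $s > 7/5$ and $t > 2^{9/20} > 4/3$. The difference quotients
$q_k := |c_k(s) - c_k(t)|/(s-t)$ satisfy
$$q_3 = s^2 + st + t^2 - 2 > t(s+t) > \tfrac{7}{2} + \tfrac{1}{10}.$$
By the definition of the tent maps,
$$c_{k+1}(s) - c_{k+1}(t) = -s \big( |c_k(s)| - |c_k(t)| \big) + (s-t) \big( 1 - |c_k(t)| \big).$$
For $k < n$, the hypothesis shows that $|c_k(s)| - |c_k(t)|$ has modulus $(s-t) q_k$, while $1 - |c_k(t)|$ has modulus at most $t < s$.
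Hence $q_{k+1} \geq s q_k - s$. Since $s > 7/5$, this implies
$$q_{k+1} - \tfrac{7}{2} \geq s \left( q_k - \tfrac{7}{2} \right).$$
If $n \geq 3$, we get $q_n \geq s^{n-3}/10 \geq s^n/80$. As $(s-t) q_n = |c_n(s) - c_n(t)| \leq 6$, it follows that
$$s - t \leq 480\, s^{-n},$$
and this is trivially true for $n < 3$ as well. The claim follows because $\log s - \log t \leq s - t$ and $\log s > 1/3$.

To reach the smaller slopes, let $1 < u \leq \sqrt{2}$ and $\lambda := \frac{u^2-1}{u^2+1}$. If $|x| \leq 1 + u^2$, then $|\lambda x| \leq 1$, so
$T_u(-\lambda x) > 0$ and
$$T_u^2(-\lambda x) = 1 - u^2 + u^2 \lambda |x| = -\lambda\, T_{u^2}(x).$$
Thus $c_{2k}(u) = -\lambda\, c_k(u^2)$ for all $k$. Consequently, if $s \leq \sqrt{2}$, the triple $(s^2, t^2, \lceil n/2 \rceil)$ also satisfies the hypotheses
of the lemma, and the conclusion for this triple implies the conclusion for $(s,t,n)$. After finitely many squarings we are in the first case.
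\end{proof}

\section{The local H\"older exponent: the upper bound}

\begin{proof}[Proof of Theorem \ref{T:uniform}]
Write $a := h(\theta')$ and $b := h(\theta)$, and let $A := 14400$. We first show that, if $[\theta', \theta]$ is contained in a dyadic interval of level $n$, then
\begin{equation} \label{E:dyadic}
b - a \leq A\, b\, e^{-nb}.
\end{equation}
We may assume $a < b$. By \eqref{E:between}, all the maps $T_u$ with $e^a < u < e^b$ have the same first $n$ digits.
One of these slopes is $t := e^{b - (b-a)/10}$, so by \eqref{E:digits} we have $c_k(u)\, c_k(t) \geq 0$ for all such $u$ and all $k < n$.
By continuity the same holds for $u = e^b$. Now Lemma \ref{L:sep}, applied with $s = e^b$, is precisely \eqref{E:dyadic}.

In general, choose $n \geq 1$ with $2^{-n-1} < \theta - \theta' \leq 2^{-n}$. There is $\xi \in [\theta', \theta]$ such that each of $[\theta', \xi]$ and $[\xi, \theta]$
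is contained in a dyadic interval of level $n$. Let $m := h(\xi)$. By \eqref{E:dyadic} we have $b - m \leq A b e^{-nb}$. In particular $n(b-m) \leq A$, since $x e^{-x} \leq 1$.
A second use of \eqref{E:dyadic} then gives
$$m - a \leq A\, m\, e^{-nm} \leq A e^{A}\, b\, e^{-nb}.$$
It remains to add the two estimates and to note that $e^{-nb} = (2^{-n})^{b/\log 2} \leq 2 (\theta - \theta')^{b/\log 2}$.
\end{proof}

\section{Counting laps}

For the lower bound we need to know how many dyadic intervals can contain kneading angles.

\begin{lemma} \label{L:count}
Let $f$ be unimodal and $n \geq 1$. The kneading angles smaller than $\theta(f)$ can be covered by $\ell(f^n)$ dyadic intervals of level $n$.
\end{lemma}

\begin{proof}
Label each lap of $f^n$ by the word $w_1 \dots w_n$, where $w_k$ is $0$ or $1$ according as $f^k$ increases or decreases on it.
The lap with right endpoint $c$ has label $d_1 \dots d_n$. Let $W_n(f)$ be the set of labels, and write $\check{w}$ for the word $w$ with $0$ and $1$ exchanged.
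We claim that the labels increase strictly from left to right in the lexicographic order, and that
\begin{equation} \label{E:rec}
W_{n+1}(f) = \{ 0w,\ 1\check{w} \ : \ w \in W_n(f),\ 0w \leq d_1 \dots d_{n+1} \}.
\end{equation}

The labels for $n = 1$ are $0$ and $1$, in this order. Suppose that the labels for $f^n$ are in increasing order.
The laps of $f^{n+1}$ are obtained by pulling back, under the two branches of $f$, those laps of $f^n$ which meet $(p, f(c))$.
A lap with label $w$ yields the label $0w$ on the left of $c$ and $1\check{w}$ on the right.
The laps which meet $(p, f(c))$ form an initial segment, and the last of them yields on the left the label $d_1 \dots d_{n+1}$. This proves \eqref{E:rec}.
The new labels are again in increasing order, because both the right branch of $f$ and the map $w \mapsto \check{w}$ reverse order. The claim follows by induction.

Now let $g$ be unimodal with $\theta(g) < \theta(f)$. The digit sequence of $g$ precedes that of $f$, so \eqref{E:rec} gives inductively $W_n(g) \subseteq W_n(f)$.
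In particular, the first $n$ digits of $g$ form one of the $\ell(f^n)$ words in $W_n(f)$.
\end{proof}

\section{The lower bound}

\begin{proposition} \label{P:lower}
If $h$ is nonconstant and $\eta$-H\"older on an interval $[x,y]$, then $\eta \leq \frac{h(y)}{\log 2}$.
\end{proposition}

\begin{proof}
Let $s := e^{h(y)}$. By monotonicity, the angles $\theta(T_u)$ with $h(x) < \log u < h(y)$ lie in $[x,y]$ and are smaller than $\theta(T_s)$.
By Lemma \ref{L:count}, they are covered by at most $\ell(T_s^n)$ subintervals of $[x,y]$ of length at most $2^{-n}$.
Their images under $h$ fill the interval $(h(x), h(y))$. Hence, if $C$ is the H\"older constant,
$$0 < h(y) - h(x) \leq C\, \ell(T_s^n)\, 2^{-n\eta} \qquad \textup{for all } n \geq 1.$$
Taking $n$-th roots and using Theorem \ref{T:MS}, we obtain $1 \leq s\, 2^{-\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Since $h$ is nondecreasing and distances in $[0,1/2]$ are less than $1$, Theorem \ref{T:uniform} implies \eqref{E:point}, on both sides of $\theta$.
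For the same reason it implies that, whenever $h(x) > 0$,
\begin{equation} \label{E:interval}
h \textup{ is } \tfrac{h(x)}{\log 2}\textup{-H\"older on } [x, 1/2].
\end{equation}
Letting $x$ increase to $\theta$, we see by continuity that $h$ is H\"older near $\theta$ with every positive exponent less than $\frac{h(\theta)}{\log 2}$.
Thus $\alpha(h,\theta) \geq \frac{h(\theta)}{\log 2}$.

Suppose now that $\theta$ belongs to no plateau and that $h$ is $\eta$-H\"older near $\theta$. Proposition \ref{P:lower} applies to every sufficiently small
neighborhood $[x,y]$ of $\theta$ in $[0,1/2]$. As the neighborhood shrinks, $h(y)$ tends to $h(\theta)$, so $\eta \leq \frac{h(\theta)}{\log 2}$.
\end{proof}

\subsection{When the exponent is attained} \label{S:attained}
Let $\theta > \theta_\star$. Then $h$ is $\frac{h(\theta)}{\log 2}$-H\"older on a whole neighborhood of $\theta$ if and only if $h(x) = h(\theta)$ for some $x < \theta$.
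Indeed, if there is such an $x$, we apply \eqref{E:interval}. If there is none, then by continuity every neighborhood of $\theta$ contains an interval $[x,y]$ with
$h(x) < h(y) < h(\theta)$, and Proposition \ref{P:lower} excludes the exponent $\frac{h(\theta)}{\log 2}$.

The endpoint $\theta(T_2) = 1/2$ is an example of the second kind. No $c_k(2)$ with $k \geq 1$ vanishes, so \eqref{E:digits} shows that
$\theta(T_s) \to 1/2$ as $s \to 2$, while $h(\theta(T_s)) < \log 2$ for $s < 2$. Hence $1/2$ belongs to no plateau and $\alpha(h, 1/2) = 1$,
but $h$ is not Lipschitz on any neighborhood of $1/2$.

\subsection{The Feigenbaum point}
As its constant is absolute, Theorem \ref{T:uniform} also controls $h$ where H\"older continuity breaks down. Taking $\theta' = \theta_\star < \theta$
and dividing by $h(\theta)$, we get $1 \leq C (\theta - \theta_\star)^{h(\theta)/\log 2}$, that is,
$$h(\theta) \leq \frac{\log 2 \cdot \log C}{-\log (\theta - \theta_\star)}.$$
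The computation along the period doubling cascade in \cite[Section 5.1]{Ti2} shows that this order of magnitude is sharp.

\end{document}
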